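# Leaks, Sure Ambiguity, and Regularity in Probabilistic Büchi Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löding and Pirogov used bounds on ambiguity to obtain classes of probabilistic Büchi automata (PBA) that accept only regular languages under positive, almost-sure and threshold semantics. We strictly enlarge all three classes. The new classes contain uncountably ambiguous automata and are defined by forbidden patterns that can be detected in polynomial space. They cover every regularity criterion that is preserved under products with deterministic observers. We also show that a threshold language is accepted by a PBA with positive semantics exactly if it has finitely many Myhill–Nerode classes, and we prove an analogue of Landweber's theorem for PBA. This confirms a conjecture of Löding and Pirogov on weak PBA.

## 1 Introduction

Probabilistic finite automata (PFA) go back to Rabin [Rab63], who showed that they can accept non-regular languages, though not with an isolated threshold. Baier and Größer [BG05] equipped the model with the Büchi condition. A PBA accepts an infinite word under positive, almost-sure or threshold semantics if the probability of its accepting runs is positive, equals 1, or exceeds a given $\lambda$, respectively. All three semantics yield non-regular languages [BGB12], so one looks for conditions on the automaton that rule this out.

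The first such conditions were uniformity [BG05], which is semantic, and the hierarchical structure of [CSV11], which is syntactic. The largest syntactic classes we know of are due to Löding and Pirogov [LP20, Thm. 5]. They obtain regularity for countably ambiguous PBA under positive semantics, for flat and for exponentially ambiguous PBA under almost-sure semantics, and for finitely ambiguous PBA under threshold semantics. The last result extends one for PFA [FRW17]. They ask whether finer patterns than those of ambiguity are necessary for non-regularity. A separate line of work introduced structurally simple [CT12] and leaktight automata [FGKO15] to obtain decidability results.

We answer the question for all three semantics. For positive and almost-sure semantics we use the leaks of [FGKO15]. A leaktight PBA can still accept a non-regular language (Example 1), but it suffices to exclude leaks in certain subautomata. The same hypotheses make a threshold language regular exactly when it has finitely many Myhill–Nerode classes. For threshold semantics we further show that unbounded ambiguity is harmless unless it leads to a state from which the run cannot die.

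No decidable condition characterizes the individual PBA with a regular language, because regularity is undecidable [LP20, Thm. 7]. Ambiguity bounds, however, are preserved under products with deterministic automata. Among criteria with this stability, we determine the weakest one for each semantics and show that our classes cover it.

We then turn to arbitrary PBA and to weak PBA (PWA). Landweber [Lan69] proved that a regular language is accepted by a deterministic Büchi automaton (DBA) if and only if it lies in the Borel class $\Pi_2$. We prove the corresponding statement for PBA, with almost-sure semantics in place of determinism. It implies the conjecture $\mathbb L^{>0}(\mathsf{PWA})=\mathbb L^{>\lambda}(\mathsf{PWA})\cap\mathbb L^{>0}(\mathsf{PBA})$ of [LP20, Fig. 3]. We also settle the strictness question left open there for non-strict thresholds.

Section 2 fixes notation. Section 3 presents the regular classes and their optimality, and Section 4 their complexity. Section 5 treats weak automata, and Section 6 concludes.

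## 2 Preliminaries

A *system* $\mathcal T=(Q,\Sigma,\delta)$ has a finite state set $Q$ and transition probabilities with $\sum_q\delta(p,a,q)\le1$. The missing probability leads to an absorbing state $\bot\notin Q$. A run *dies* if it enters $\bot$ and *survives* otherwise. Paths and runs use only transitions of positive probability. The restriction $\mathcal T|_K$ has state set $K\subseteq Q$ and redirects all transitions leaving $K$ to $\bot$.

We write $M_u$ for the stochastic matrix of a finite word $u$ on $Q\cup\{\bot\}$, and $M_u(p,S)=\sum_{q\in S}M_u(p,q)$. The *support* of $u$ is the Boolean matrix of positive entries of $M_u$. Matrices are normed by the maximal absolute row sum.

A PBA $\mathcal A$ is a system with an initial distribution $\mu_0$ and a set $F\subseteq Q$. A run is accepting if it visits $F$ infinitely often. The automaton is *weak* if $F$ is a union of strongly connected components (SCCs). Let $\mu_u=\mu_0M_u$, let $h_w(q)$ be the probability of accepting $w$ from $q$, and let $\mathcal A(w)=\mu_0\cdot h_w$. Comparing $\mathcal A(w)$ with $\lambda$ defines $L^{>\lambda}(\mathcal A)$ and $L^{\ge\lambda}(\mathcal A)$, and $L^{=1}=L^{\ge1}$. The corresponding language classes are written $\mathbb L^{>\lambda}(\mathsf{PBA})$, $\mathbb L^{>\lambda}(\mathsf{PWA})$, and so on.

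For a fixed word $w$, a *node* $(q,t)$ is a state together with a position, and $X_t$ is the random state at position $t$. We abbreviate $\mu_t=\mu_{w[0,t)}$ and $h_t=h_{w[t,\infty)}$. A *tail event* is a measurable set $E$ of runs that is insensitive to finite prefixes. If $h^E_t(q)$ is its probability from $(q,t)$, then by Lévy's law $h^E_t(X_t)$ converges almost surely to the indicator of $E$.

A language $L\subseteq\Sigma^\omega$ has *finite index* if the right congruence given by $u\sim u'\iff\forall z\,(uz\in L\Leftrightarrow u'z\in L)$ has finitely many classes. These classes $c$ are then regular, and $c\cdot v$ denotes the class reached from $c$ on $v$. Regular languages have finite index. So do $L^{>0}(\mathcal A)$ and $L^{=1}(\mathcal A)$, since only the support of $\mu_u$ matters for them.

An *IDA pattern* consists of states $p\neq q$ in $Q$ and paths $p\to p$, $p\to q$, $q\to q$ on a common word. It is an $\mathrm{IDA}_F$ pattern if $q\in F$. An *EDA pattern* consists of two different loops at a state $p\in Q$ on a common word. It is an $\mathrm{EDA}_F$ pattern if $p\in F$. Ambiguity refers to trim automata, in which each state of $Q$ lies on an accepting run. Such an automaton is finitely, at most exponentially, or at most countably ambiguous if and only if it has no IDA, $\mathrm{IDA}_F$, or $\mathrm{EDA}_F$ pattern, respectively [LP18, LP20]. It is *flat* if it has no EDA pattern.

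We use three further known facts.

- **(F1)** Every $L^{\ge\lambda}(\mathcal A)$ is in $\Pi_2$ [CSV11, Lemma 3.2], and regular languages in $\Pi_2$ are accepted by DBA [Lan69].
- **(F2)** For weak $\mathcal A$, the vector $h_w$ is a pointwise limit of continuous functions of $w$, since $h_w(q)=\lim_tM_{w[0,t)}(q,F)$. Hence $L^{>\lambda}(\mathcal A)$ is in $\Sigma_2$ (see also [LP20]).
- **(F3)** Under positive semantics, probabilistic Rabin automata can be converted into PBA [BGB12].

The following lemma is a form of Blackwell's analysis of non-homogeneous Markov chains [Bla45], which was applied to automata in [CT12].

**Lemma 1.** *Fix a system, an infinite word $w$ and a finite colouring of its positions. There are positions $s_0<s_1<\dots$ of one colour and a stochastic matrix $P=P^2$ such that all blocks $w[s_i,s_{i+1})$ have the same idempotent support and $\|M_{w[s_i,s_{i+1})}-P\|\le2^{-i}$.*

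*Proof.* Ramsey's theorem gives an infinite set $I$ of positions of one colour such that all $w[s,t)$ with $s<t$ in $I$ have the same support, which is then idempotent. By compactness and diagonalization, shrink $I$ so that, along $I$, the limits $P_s=\lim_tM_{w[s,t)}$ and $P=\lim_sP_s$ exist. From $P_s=M_{w[s,t)}P_t$ we get $P_s=P_sP$ and then $P=P^2$. A sufficiently sparse sequence in $I$ satisfies the bound. ∎

Recall that if $P=P^2$ is stochastic, then $P(p,q)>0$ only for recurrent $q$, and states of the same recurrent class have the same row.

## 3 Leaks and Sure Ambiguity of PBA

Following [FGKO15], a *leak* is a sequence of words $u_n$ with idempotent supports such that $M_{u_n}$ converges to a matrix $P$ with idempotent support, and there are $P$-recurrent states $r,q\in Q\cup\{\bot\}$ with $P(r,q)=0<M_{u_n}(r,q)$ for all $n$. A system without a leak is *leaktight*. In a leak, the recurrent class $S$ of $r$ is a subset of $Q$ that does not contain $q$, and

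$$P>0\text{ on }S\times S,\qquad M_{u_n}(x,S)\to1\ \text{ for }x\in S,\qquad M_{u_n}(r,S)<1\ \text{ for all }n.\tag{1}$$

**Example 1.** Take states $r,s,f$, with $r$ initial and $F=\{f\}$. On $a$, the states $r$ and $f$ move to $r$ and $s$ with probability $\frac12$ each, and $s$ stays. On $b$, we have $s\to r$, $r\to f$ and $f\to f$. Words in $b^*$ act deterministically. For all other words, the three rows of $M_u$ dominate a common vector of mass $\frac12$, so a limit matrix has only one recurrent class in $Q$. No run dies, so the automaton is leaktight.

The word $a^{k_1}ba^{k_2}b\cdots$, with all $k_i\ge1$, is accepted with probability 1 if $\sum_i2^{-k_i}=\infty$ and with probability 0 otherwise. Thus the rejected words in $(a^+b)^\omega$ form a nonempty set without an ultimately periodic word, and the language is not regular.

The example shows that we must also look for leaks into $F$. Call an SCC $K$ of $\mathcal A|_{Q\setminus F}$ *exposed* if $\mathcal A$ has an $\mathrm{IDA}_F$ pattern whose loop at $p$ stays in $K$.

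**Definition 1.** A PBA $\mathcal A$ has a *rejecting leak* if $\mathcal A|_K$ has a leak for some exposed $K$. It has an *accepting leak* if, for some SCC $C$ that meets $F$, the automaton $\mathcal A|_C$ has a leak or a rejecting leak.

### 3.1 From probabilistic to classical automata

In a leaktight system, tail events are decided after finitely many steps.

**Lemma 2.** *Let $\mathcal T$ be leaktight, $w$ an infinite word and $E$ a tail event. From every starting node, almost every run reaches a node $(q,t)$ with $h^E_t(q)\in\{0,1\}$. In particular, almost every run in $E$ reaches a node with $h^E_t(q)=1$.*

*Proof.* Take $s_i$ and $P$ from Lemma 1, and let $e$ be the common support of the blocks. By the Borel–Cantelli lemma, almost every run traverses all but finitely many blocks along pairs with $P(p,q)>0$. So it is eventually in one recurrent class of $P$ at all positions $s_i$.

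Let $S$ be a recurrent class and $\nu$ its common row. For $r\in S$ we have $|h^E_{s_i}(r)-\nu\cdot h^E_{s_{i+1}}|\le2^{-i}$. Averaging over $r$ with weights $\nu$ shows that $\nu\cdot h^E_{s_i}$ converges to some $\theta$. Hence $h^E_{s_i}(r)\to\theta$ for all $r\in S$.

The blocks do not form a leak, so $e(r,q)=0$ for $r\in S$ and every recurrent $q\notin S$. As $e$ is idempotent, a run from $(r,s_i)$ is never in such a state $q$ at a later $s_j$. It is therefore almost surely in $S$ at all large $s_j$. By Lévy's law the indicator of $E$ equals $\theta$ on almost all runs from $(r,s_i)$. Thus $h^E_{s_i}(r)=\theta\in\{0,1\}$. ∎

**Lemma 3.** *If $\mathcal A$ has no rejecting leak, then on every word almost every rejecting run reaches a node from which no accepting run starts.*

*Proof.* This is clear for runs that die. Every other rejecting run eventually stays in an SCC $K$ of $\mathcal A|_{Q\setminus F}$.

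If $K$ is exposed, apply Lemma 2 to $\mathcal A|_K$ and the event of survival. Almost every run that stays in $K$ reaches a node from which leaving $K$ has probability 0. No run from that node leaves $K$, so none is accepting.

It remains to show that $K$ is exposed if some run $\rho$ eventually stays in $K$ and an accepting run starts from each of its nodes. Colour each pair $s<t$ of late positions by $\rho(s)$, the support of $w[s,t)$, and the set of pairs of states joined on $w[s,t)$ by a path through $F$. Let $s_0<s_1<\dots$ be a homogeneous sequence, and put $p=\rho(s_0)$ and $v=w[s_0,s_1)$.

An accepting run from $(p,s_0)$ is in the same state $q$ at two later positions of the sequence and visits $F$ in between. By homogeneity, $v$ labels a loop at $p$ inside $K$, a path $p\to q$, and a loop at $q$ through some $f\in F$. Split $v=v_1v_2$ at the visit to $f$, and let $p'$ be the state of the first loop after $v_1$. Then $p'$, $f$ and $(v_2v_1)^2$ form an $\mathrm{IDA}_F$ pattern that exposes $K$. ∎

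**Theorem 1.** *Let $\mathcal A$ be a PBA.*

1. *If $\mathcal A$ has no rejecting leak and $0<\lambda\le1$, then $L^{\ge\lambda}(\mathcal A)$ is accepted by a DBA if and only if it has finite index. In particular, $L^{=1}(\mathcal A)$ is accepted by a DBA.*
2. *If $\mathcal A$ has no accepting leak and $0\le\lambda<1$, then $L^{>\lambda}(\mathcal A)$ is regular if and only if it has finite index. In particular, $L^{>0}(\mathcal A)$ is regular.*

*Proof.* Finite index is necessary, so assume that the language $L$ in question has it.

(1.) For $G\subseteq Q\cup\{\bot\}$, let $\mathrm{Rej}(G)$ be the regular language of words without an accepting run from any state of $G$. We claim that the complement of $L$ is the union of the sets $c\,\mathrm{Rej}(G)$ over all pairs $(c,G)$ such that $\mu_u(G)>1-\lambda$ for some $u\in c$.

For such a $u$ and $z\in\mathrm{Rej}(G)$ we have $uz\notin L$, so $cz$ is disjoint from $L$. Conversely, let $w\notin L$, and let $G_t$ be the set of states without an accepting run on $w[t,\infty)$. The events $X_t\in G_t$ increase with $t$. By Lemma 3 their union has probability greater than $1-\lambda$, so $\mu_t(G_t)>1-\lambda$ for some $t$. This proves the claim. Hence $L$ is regular, and (F1) provides a DBA.

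(2.) For a state $q$ in an SCC $C$ that meets $F$, let $L_q$ be the almost-sure language of $\mathcal A|_C$ started in $q$. It is regular by (1.).

Every accepting run of $\mathcal A$ eventually stays in such a $C$. By Lemma 2 for $\mathcal A|_C$, almost every accepting run reaches a node $(q,t)$ with $w[t,\infty)\in L_q$, and all later nodes inherit this property. As in (1.), it follows that $L$ is the union of the sets $c\,\bigcap_{q\in G}L_q$, where $G$ is a set of such states and $\mu_u(G)>\lambda$ for some $u\in c$. ∎

If the acceptance probabilities are bounded away from $\lambda$, then words with sufficiently close distributions $\mu_u$ are equivalent, so the index is finite. This is Rabin's argument [Rab63], and it gives the following.

**Corollary 1.** *A PBA without an accepting leak accepts a regular language with every isolated threshold.*

We now compare the hypotheses with those of [LP20]. A system is *doubly substochastic* if $\sum_{p\in Q}\delta(p,a,q)\le1$ for all $a\in\Sigma$ and $q\in Q$.

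**Proposition 1.**

1. *At most countably ambiguous PBA have no accepting leak.*
2. *Flat PBA and at most exponentially ambiguous PBA have no rejecting leak.*
3. *Doubly substochastic PBA have neither kind of leak.*

*Proof.* We first show that a system without an EDA pattern is leaktight. Suppose that (1) holds. If $S$ contained a state $x\ne r$, then $r\to r\to r$ and $r\to x\to r$ would be different loops on $u_nu_n$ for large $n$. So $S=\{r\}$, and the unique loop at $r$ on $u_n$ has a probability below 1 that tends to 1. This is impossible for products of numbers from a finite subset of $[0,1]$.

An EDA pattern inside an SCC that meets $F$ extends to an $\mathrm{EDA}_F$ pattern, which gives (1.). Restrictions of flat automata have no EDA pattern, and without $\mathrm{IDA}_F$ patterns no SCC is exposed. This gives (2.). Item (3.) is proved in Appendix A.1. ∎

### 3.2 Threshold semantics

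Theorem 1 reduces the regularity of threshold languages to finiteness of the index. We now give a syntactic condition that ensures it for all thresholds.

**Definition 2.** A *sure IDA pattern* consists of states $p,q\in Q$, not necessarily distinct, and a word $v$ that labels a loop at $p$, a different path from $p$ to $q$, and a loop at $q$, such that no run from $q$ on $v^\omega$ dies.

The pattern gives at least $n$ paths from $p$ to $q$ on $v^n$, so finitely ambiguous automata do not contain it.

A *comb of size $N$* on a word consists of positions $s_0<\dots<s_N$, a path $\rho$ in $Q$ from $s_0$ to $s_N$, and a *tooth* for each $j<N$. The tooth is a path from $(\rho(s_j),s_j)$ to position $s_{j+1}$ that differs from $\rho$ on this interval, and no run from its endpoint has died by position $s_N$.

**Lemma 4.** *If $\mathcal T$ has no sure IDA pattern, then there is an $N$ such that no word has a comb of size $N$.*

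*Proof.* Given a comb, colour each pair $j<l$ by $\rho(s_j)$ and the support of $w[s_j,s_l)$. If $N$ is large, there are $j<l<m$ whose three pairs have the same colour $(p,e)$. Then $e$ is idempotent, and $\rho$ gives a loop at $p$ on $v=w[s_j,s_l)$.

Extend tooth $j$ to position $s_l$, where it is in a state $q'$. No run from there has died by $s_m$, so $e(q',\bot)=0$. By idempotency no run from $q'$ on $v^\omega$ dies, and some $q$ satisfies $e(q',q)=e(q,q)=1$. On $vv$, the doubled loop at $p$, the path $p\to q'\to q$ and a loop at $q$ form a sure IDA pattern. ∎

The next lemma extends the cut-off arguments of [FRW17] and [LP20, Lemma 4] from boundedly many runs to arbitrary sets of runs.

**Lemma 5.** *Let $\mathcal T$ have no sure IDA pattern. Let $V$ consist of the probabilities of all measurable sets of surviving runs, from any state and on any finite or infinite word. Then $V$ contains no strictly increasing infinite sequence.*

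*Proof.* Take $N$ from Lemma 4. Call a step *branching* if its probability is below 1. Let $\alpha$ be the least positive transition probability, including transitions to $\bot$.

*Step 1. If no run from a node has died by position $t$, then each run from it makes fewer than $N$ branching steps before $t$.* Otherwise the positions of $N$ such steps, together with $t$, carry a comb whose teeth begin with the alternative transitions.

*Step 2. Surviving runs with at least $kN$ branching steps have total probability at most $(1-\alpha^N)^k$.* By the Markov property it suffices to show the following: from any node, the probability of making $N$ more branching steps and being alive after them is at most $1-\alpha^N$. If no run from the node dies, this probability is 0 by Step 1. Otherwise, a run that dies as early as possible makes at most $N$ branching steps, again by Step 1. It has probability at least $\alpha^N$ and lies outside the event.

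*Step 3.* Suppose that sets $E_n$ of surviving runs on words $w_n$ have strictly increasing probabilities. We may assume that all these runs start in the same state. The *code* of a run is the sequence of states entered in its branching steps. On a given word, the code determines the run. For $z\in Q^*$, let $t_n(z)$ be the position at which the runs on $w_n$ whose code begins with $z$ have completed $|z|$ branching steps, if there are such runs.

By diagonalization, we may assume that for all $z,z'$ the following data are eventually independent of $n$:

- whether $t_n(z)$ is defined, and whether $t_n(z)\le t_n(z')$;
- whether $z$ is the complete code of a surviving run on $w_n$;
- if so, whether that run is in $E_n$, and its probability, which is a product of $|z|$ transition probabilities.

Let $Z$ be the set of those $z$ that are eventually complete codes of surviving runs. No element of $Z$ is a proper prefix of another.

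Suppose that $Z$ is finite. Let $\theta$ be the total probability of those of its runs that eventually belong to $E_n$. For each $k$ and all large $n$, Step 2 gives $\theta\le\Pr(E_n)\le\theta+(1-\alpha^N)^k$. A strictly increasing sequence cannot satisfy this for all $k$.

So $Z$ is infinite. By König's lemma there is a $\zeta\in Q^\omega$ such that each prefix $\zeta_i$ of length $i$ is a proper prefix of an element of $Z$. Write $\tau_i=t_n(\zeta_i)$, and fix $z\in Z$. Each of the finitely many prefixes $z'$ of $z$ satisfies one of two alternatives: either $t_n(z')\le\tau_i$ eventually for some $i$, or $t_n(z')>\tau_i$ eventually for every $i$. Hence there is an index $i(z)$ such that, for each $i\ge i(z)$ and all large $n$, the run with code $z$ makes no branching step between $\tau_{i(z)}$ and $\tau_i$.

Put $i_0=0$. Given $i_j$, choose $z_j\in Z$ with prefix $\zeta_{i_j}$, and choose $i_{j+1}\ge\max(|z_j|,i(z_j))$. The run with code $z_j$ leaves the path with code $\zeta_{i_N}$ between $\tau_{i_j}$ and $\tau_{i_{j+1}}$. For large $n$ it then continues alive and without branching until $\tau_{i_N}$. This is a comb of size $N$, a contradiction. ∎

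**Theorem 2.** *If $\mathcal A$ has no sure IDA pattern, then it has neither kind of leak. Moreover, $L^{>\lambda}(\mathcal A)$ is regular for every $\lambda\in[0,1)$, and $L^{\ge\lambda}(\mathcal A)$ is accepted by a DBA for every $\lambda\in(0,1]$.*

*Proof.* No restriction of $\mathcal A$ has a sure IDA pattern. By (1), a leak in a restriction would give values below 1 that tend to 1, contrary to Lemma 5. By Theorem 1 it remains to show that the index is finite.

All numbers $\mathcal A(w)$ and $\mu_u(q)$ with $q\in Q$ lie in $W=\{\sum_p\mu_0(p)v_p\mid v_p\in V\}$. Every sequence in $V$ has a non-increasing subsequence, and so the same holds for $W$. In particular, $W$ avoids $(\lambda-\gamma,\lambda)$ for some $\gamma>0$.

Suppose that $u_1,u_2,\dots$ are pairwise inequivalent. After passing to a subsequence, we have $\mu_{u_n}=\mu+\nu_n$ on $Q$, where the vectors $\nu_n\ge0$ decrease to 0, have a common support, and have total mass below $\gamma$. For every $z$,

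$$\mathcal A(u_nz)=\mu\cdot h_z+\nu_n\cdot h_z .$$

If $\mu\cdot h_z<\lambda$, then $\mathcal A(u_nz)\le\lambda-\gamma$ for large $n$. Hence $\mu\cdot h_z\le\lambda-\gamma$, and $\mathcal A(u_nz)<\lambda$ for all $n$. If $\mu\cdot h_z>\lambda$, then $\mathcal A(u_nz)>\lambda$ for all $n$. If $\mu\cdot h_z=\lambda$, the comparison with $\lambda$ depends only on the common support of the $\nu_n$. So the $u_n$ are all equivalent, a contradiction. ∎

The last argument also applies to finite words $z$. Thus PFA without a sure IDA pattern have regular threshold languages, which extends the result for finitely ambiguous PFA in [FRW17].

### 3.3 Optimality of the patterns

An *observer* for $\mathcal T$ consists of an alphabet $\Gamma$, a map $\pi:\Gamma\to\Sigma\cup\{\varepsilon\}$, a finite set $O$, and a partial function $\mathrm{up}:O\times\Gamma\times Q\to O$. The *product* has state set $Q\times O$. On a letter $g$ it moves from $(p,o)$ to $(q,\mathrm{up}(o,g,q))$ with probability $M_{\pi(g)}(p,q)$, and it dies if the update is undefined. The observer is *blind* if the value of $\mathrm{up}(o,g,q)$, where defined, does not depend on $q$.

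A PBA *over* $\mathcal T$ is such a product with any initial distribution and any set of accepting states. It is *blindly over* $\mathcal T$ if the observer is blind. Different paths from a state of the product project to different paths of $\mathcal T$. Hence flatness, and the absence of IDA patterns, are preserved by all products.

Let $\mathcal T^\circ$ be $\mathcal T$ with an extra letter for each $q\in Q$, which sends $q$ to $\bot$ and fixes all other states.

**Theorem 3.** *Let $\mathcal T$ be a system.*

1. *All PBA over $\mathcal T$ have regular languages $L^{>\lambda}$ for all $\lambda\in(0,1)$ if and only if $\mathcal T$ has no sure IDA pattern.*
2. *All PBA blindly over $\mathcal T$ have regular positive languages if and only if $\mathcal T^\circ$ is leaktight. In that case none of them has an accepting or rejecting leak.*
3. *If no run of $\mathcal T$ dies, then (2.) also holds for almost-sure languages.*

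*Proof (sketch).* Patterns in a product project to patterns in $\mathcal T$ or $\mathcal T^\circ$. Conversely, a sure IDA pattern yields uncountably many threshold languages, and a leak yields a word that behaves unlike all ultimately periodic ones. The full proof is in Appendix A.2. ∎

The hypothesis in (3.) can always be met by making $\bot$ an ordinary state. Consider any class of systems that is closed under products and guarantees regularity for all thresholds. By (1.), it is covered by Theorem 2. For positive and almost-sure semantics, closure under blind products already forces the class to be covered by Theorem 1.

We collect the results of this section.

**Theorem 4 (Main theorem).** *Let $0<\lambda<1$.*

1. *Under positive semantics, PBA without an accepting leak accept exactly the regular languages. They strictly include the countably ambiguous PBA.*
2. *Under almost-sure semantics, PBA without a rejecting leak accept exactly the DBA languages. They strictly include the flat and the exponentially ambiguous PBA.*
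3. *PBA without a sure IDA pattern accept exactly the regular languages with threshold $>\lambda$, and exactly the DBA languages with threshold $\ge\lambda$. They strictly include the finitely ambiguous PBA.*

*All three classes are optimal in the sense of Theorem 3.*

*Proof.* The upper bounds are Theorems 1 and 2. The inclusions of automata classes follow from Proposition 1 and the remark after Definition 2. Finitely ambiguous PBA already accept all regular languages under positive and strict threshold semantics [LP20, Thm. 5], and every DBA is a finitely ambiguous PBA with acceptance probabilities 0 and 1.

For strictness, take a trim finitely ambiguous PBA with at least two states. Add a letter $c$ with $\delta(p,c,q)=1/(2|Q|)$ for all $p,q\in Q$. On a word containing $c$, some run from every state dies, so no sure IDA pattern arises. By Theorem 2 the automaton is in all three classes. It has an $\mathrm{EDA}_F$ pattern on $cc$, so it is uncountably ambiguous and not flat. ∎

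## 4 Complexity results

**Theorem 5.**

1. *The presence of an accepting leak, a rejecting leak or a sure IDA pattern depends only on $F$ and the supports of the letters, and can be decided in PSPACE.*
2. *Emptiness and universality of $L^{>0}(\mathcal A)$ are in PSPACE for PBA without an accepting leak.*

*Proof.* (1.) Leaktightness depends only on the supports of the letters and is decidable in PSPACE [FGKO15]. Definition 1 requires polynomially many such tests, and exposed SCCs are found by reachability in a product of three copies of the automaton. For a sure IDA pattern, guess $v$ letter by letter together with the three paths, and maintain the support of $v$. Then check that $\bot$ is not reachable from $q$ in this support.

(2.) The language is regular, so it suffices to search for an accepted, respectively rejected, word $uv^\omega$ (compare [CT12]). This word is accepted if and only if some bottom SCC of $M_v$ that is reachable from the support of $\mu_u$ contains two states, possibly equal, joined on $v$ by a path through $F$. These data can be maintained in polynomial space while $u$ and $v$ are guessed. ∎

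For unrestricted PBA, both problems in (2.) are undecidable, whereas their almost-sure versions are PSPACE-complete [CSV11]. The following table summarizes the sufficient conditions for regularity.

| Semantics | Condition in [LP20] | Condition here |
|---|---|---|
| $>0$ | no $\mathrm{EDA}_F$ | no accepting leak |
| $=1$ | no EDA, or no $\mathrm{IDA}_F$ | no rejecting leak |
| $>\lambda$, all $\lambda$ | no IDA | no sure IDA |
| $\ge\lambda$, all $\lambda$ | – | no sure IDA |

## 5 Weakness in Probabilistic Büchi Automata

In this section the automata are arbitrary, and $\bot$ is treated as an ordinary member of $Q$. Put $m=|Q|$ and $k=m^2$.

We use the representation of a Markov chain by random maps, familiar from [PW96]. For each position $t$ of $w$ and each $j\le k$, choose a map $\sigma^j_t:Q\to Q$. All values $\sigma^j_t(p)$ are drawn independently, according to $\delta(p,w(t),\cdot)$. The word $w$ annotated with these maps is a *sample*. It is an infinite word over a finite alphabet, and a probabilistic automaton can generate it while reading $w$. The $j$-th *trace* from a node $(q,s)$ is obtained by applying $\sigma^j_s,\sigma^j_{s+1},\dots$ to $q$. It is distributed like a run from that node.

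The next lemma controls the traces from infinitely many nodes at once.

**Lemma 6.** *Let $(X_t)$ be a random run that starts at or before position $t_0$, and let $\eta>0$. For $s\ge t_0$, let $Y_s$ be a set of states $q$ with $\Pr(X_s=q)\ge\eta$, and let $B_s$ be a measurable set of runs starting at position $s$. The probability that, for some $s\ge t_0$, a trace from $Y_s\times\{s\}$ lies in $B_s$ is at most*

$$\frac k\eta\,\Pr\big(\exists s\ge t_0:\ X_s\in Y_s\text{ and }(X_t)_{t\ge s}\in B_s\big).$$

*Proof.* Fix $j$ and a bound $t_1$. Realize $(X_t)$ as the $j$-th trace from an independent initial state. Let $D_s$ be the event that $s$ is the last position in $[t_0,t_1]$ at which a $j$-th trace from $Y_s$ lies in $B_s$. Let $q_s$ be the least starting state of such a trace.

Both $D_s$ and $q_s$ depend only on the maps at positions $\ge s$, so they are independent of $X_s$. Hence $\Pr(D_s\text{ and }X_s=q_s)\ge\eta\Pr(D_s)$. The events on the left are disjoint, and each implies the event in the displayed bound. Sum over $s$, let $t_1\to\infty$, and sum over $j$. ∎

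Languages in $\mathbb L^{>0}(\mathsf{PBA})$ have finite index [LP20, Lemma 6]. We prove that the converse holds for threshold languages. For $\lambda=0$, the statement about the complement is known from [BGB12].

**Theorem 6.** *Let $\mathcal A$ be a probabilistic Büchi or co-Büchi automaton and $0\le\lambda<1$. If $L=L^{>\lambda}(\mathcal A)$ has finite index, then $L$ and its complement are in $\mathbb L^{>0}(\mathsf{PBA})$.*

*Proof.* Call a pair $(c,Y)$ of a class and a set of states *heavy* if $\mu_u(Y)>\lambda$ for some $u\in c$. There are finitely many pairs. So there is a $\gamma\in(0,1)$ such that, for every heavy pair, $cz\subseteq L$ whenever $h_z>1-\gamma$ on $Y$.

For a sample of $w$, let $c_s$ be the class of $w[0,s)$. Let $G_s$ be the set of states $q$ such that all $k$ traces from $(q,s)$ are accepting. Let $R$ be the set of samples in which $(c_s,G_s)$ is heavy for all but finitely many $s$. This set is definable in monadic second-order logic and hence regular. For fixed $w$, it has probability 0 or 1 by Kolmogorov's law.

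Let $w\notin L$. Then $H_s=\{q\mid h_s(q)>1-\gamma\}$ is not heavy for $c_s$. Assign a different index $j$ to each state outside $H_s$. With probability at least $\gamma^m$ all the corresponding traces reject. In that case $G_s\subseteq H_s$, so $G_s$ is not heavy either. By Fatou's lemma this happens for infinitely many $s$ with probability at least $\gamma^m$. Hence $\Pr(R)=0$.

Let $w\in L$, and choose $\eta>0$ with $\mathcal A(w)>\lambda+m\eta$. Put $Y_s=\{q\mid\mu_s(q)\ge\eta,\ h_s(q)>\frac12\}$. By Lévy's law, $\mu_s(Y_s)>\lambda$ for large $s$. By the same law, the probability that a run is rejecting and visits some $Y_s$ with $s\ge t_0$ tends to 0 as $t_0\to\infty$. Apply Lemma 6 with $B_s$ the set of rejecting runs. For large $t_0$, with positive probability, $Y_s\subseteq G_s$ for all $s\ge t_0$. Hence $\Pr(R)=1$.

Now generate a sample and run a deterministic Rabin automaton for $R$, or for its complement, on it. The theorem follows by (F3). ∎

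Next we transfer Landweber's theorem. His proof compares a loop of a deterministic automaton with its subloops. Our loops are words that return a set of states to itself with probability close to 1.

Fix a PBA $\mathcal A$ such that $L=L^{>0}(\mathcal A)$ is in $\Sigma_2$. For classes $c,d$ and nonempty $S,Y\subseteq Q$, write $(c,S)\leadsto(d,Y)$ if for every $\epsilon>0$ there is a word $v$ with $c\cdot v=d$ and $M_v(x,Y)\ge1-\epsilon$ for all $x\in S$. This is a preorder, and it is preserved when $S$ shrinks. Two pairs are *equivalent* if they are related in both directions. There are finitely many pairs, so there is an $\epsilon_0\in(0,1)$ such that a single word with error at most $\epsilon_0$ already implies $\leadsto$.

A pair $(c,S)$ is a *certificate* if it has two properties:

- $\mu_u(S)>0$ for some $u\in c$.
- For every $\epsilon>0$ there is a nonempty word $v$ with $c\cdot v=c$ such that, from each $x\in S$, the run on $v$ visits $F$ and ends in $S$ with probability at least $1-\epsilon$.

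By concatenating words, one sees that every pair equivalent to a certificate is a certificate. A word is *$(c,S)$-stable* if it factors into nonempty blocks $y_i$ with $c\cdot y_i=c$ whose *errors* $\max_{x\in S}(1-M_{y_i}(x,S))$ have a finite sum.

**Lemma 7.** *We have $w\in L$ if and only if $w=uz$, where $u\in c$ and $z$ is $(c,S)$-stable for some certificate $(c,S)$.*

*Proof.* Let $w\in L$. Choose an infinite set $I$ of positions with a common class $c$, along which $\mu_s\to\mu$ and $h_s\to h$. By Lévy's law, $h$ takes only the values 0 and 1 on the support of $\mu$. Put $S=\{q\mid\mu(q)>0,\ h(q)=1\}$. Along $I$, the indicator of $X_s\in S$ then converges in probability to the indicator of acceptance. In particular, $\mu(S)=\mathcal A(w)>0$.

For large $s\in I$ and $x\in S$ we may condition on $X_s=x$. The conditional probability of visiting $F$ between $s$ and $t$ and being in $S$ at $t$ has limit inferior at least $h_s(x)$ as $t\to\infty$ in $I$. Since $h_s(x)\to1$, a sparse subsequence of $I$ gives blocks in which this event fails with probability at most $2^{-i}$. These blocks show that $(c,S)$ is a certificate and that a suffix of $w$ is $(c,S)$-stable.

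Conversely, let $z=y_1y_2\cdots$ be $(c,S)$-stable for a certificate $(c,S)$. Removing initial blocks does not affect whether $cz\subseteq L$, so assume that all errors are below 1. Take $u_0\in c$ with $\mu_{u_0}(S)>0$, and words $v_i$ from the definition of a certificate with $\epsilon=2^{-i}$. For $\beta\in\{0,1\}^\omega$, let $\varphi(\beta)=u_0z_1z_2\cdots$, where $z_i=v_iy_i$ if $\beta_i=1$ and $z_i=y_i$ otherwise. The map $\varphi$ is continuous.

If $\beta$ has infinitely many ones, then $\varphi(\beta)\in L$, because the errors are below 1 and summable. If $\beta$ has finitely many ones, then $\varphi(\beta)\in L$ if and only if $cz\subseteq L$. So if $cz\not\subseteq L$, then $\varphi^{-1}(L)$ is the set of sequences with infinitely many ones. That set is not in $\Sigma_2$, a contradiction. ∎

**Theorem 7.** *Every language in $\mathbb L^{>0}(\mathsf{PBA})\cap\Sigma_2$ is in $\mathbb L^{>0}(\mathsf{PWA})$.*

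*Proof.* For a sample and positions $s<t$, let $Y^{s,t}$ be the set of states occupied at $t$ by all the traces from $Y\times\{s\}$. Call the window $[s,t)$ *bad* if no certificate $(c_s,Y)$ satisfies $(c_t,Y^{s,t})\leadsto(c_s,Y)$.

The PWA $\mathcal B$ tracks the class of the prefix it has read. At each position it switches with probability $\frac12$ from a rejecting waiting phase to an accepting checking phase. In that phase it generates a sample and stores, for all $s$ since the switch, the class $c_s$ together with the $k$ maps composed from $s$ to the current position. These data form a subset of a finite set. The automaton moves to a rejecting sink when it sees a bad window. Thus $w\in L^{>0}(\mathcal B)$ if and only if, for some $t_0$, with positive probability no bad window starts at or after $t_0$.

*Let $w\in L$.* Put $\eta=\epsilon_0/m^2$ and fix $0<\epsilon<\epsilon_0\eta/k$. By Lemma 7 there are a certificate $(c,S)$ and a position $t_0$ with $c_{t_0}=c$ such that $w[t_0,\infty)$ is $(c,S)$-stable with total error at most $\epsilon$. Start a run $(X_t)$ at $t_0$, uniformly distributed on $S$. Put $Y_s=\{q\mid\Pr(X_s=q)\ge\eta\}$. From each single state of $S$, the run misses $Y_s$ with probability at most $m^2\eta=\epsilon_0$. Hence $(c,S)\leadsto(c_s,Y_s)$.

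Let $Z_t$ be the set of states $q$ such that a run from $(q,t)$ is in $S$ at the first block boundary $\ge t$ with probability at least $1-\epsilon_0$. Then $(c_t,Z)\leadsto(c,S)$ for all nonempty $Z\subseteq Z_t$. The run $(X_t)$ misses $S$ at some boundary with probability at most $\epsilon$. Stopping it at the first $t$ with $X_t\notin Z_t$ therefore gives

$$\Pr(\exists t\ge t_0:\ X_t\notin Z_t)\le\epsilon/\epsilon_0<\eta/k .$$

In particular $Y_s\subseteq Z_s$. So $(c_s,Y_s)$ is equivalent to $(c,S)$ and is a certificate.

Apply Lemma 6, with $B_s$ the set of runs that are outside $Z_t$ at some $t\ge s$. With positive probability, $Y_s^{s,t}\subseteq Z_t$ for all $t_0\le s<t$. In that case $(c_t,Y_s^{s,t})\leadsto(c,S)\leadsto(c_s,Y_s)$, so none of these windows is bad.

*Let $w\in L^{>0}(\mathcal B)$.* Apply Lemma 1, colouring each position by its class. This gives blocks that loop on a class $d$, and a limit matrix $P$. Call a block *full* if every pair $(p,q)$ with $P(p,q)>0$ is realized across it by one of the $k=m^2$ traces from $p$. Late blocks are full independently and with probability bounded away from 0. So almost surely infinitely many blocks are full, and in some sample there is a full block that is not bad.

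Let $(d,Y)$ be a certificate showing that this block is not bad, and put $Y'=\{q\mid P(y,q)>0\text{ for some }y\in Y\}$. Since the block is full, $(d,Y')\leadsto(d,Y)$. Since the block matrices converge to $P$, also $(d,Y)\leadsto(d,Y')$. Hence $(d,Y')$ is a certificate. From $P=P^2$ we get $P(x,Y')=1$ for all $x\in Y'$, so $w[s_0,\infty)$ is $(d,Y')$-stable. Lemma 7 gives $w\in L$. ∎

Together, the two theorems describe which threshold languages are accepted under the extremal semantics.

**Theorem 8.** *Let $L$ be $L^{>\lambda}(\mathcal A)$ with $0\le\lambda<1$, or $L^{\ge\lambda}(\mathcal A)$ with $0<\lambda\le1$, for a PBA $\mathcal A$.*

1. *$L\in\mathbb L^{>0}(\mathsf{PBA})$ if and only if $L$ has finite index.*
2. *$L\in\mathbb L^{>0}(\mathsf{PWA})$ if and only if $L$ has finite index and is in $\Sigma_2$.*
3. *$L\in\mathbb L^{=1}(\mathsf{PBA})$ if and only if $L$ has finite index and is in $\Pi_2$.*

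*Proof.* The conditions are necessary by Section 2. Suppose that $L$ has finite index. Theorem 6 applies to $L$ or, for a non-strict threshold, to its complement, which is a strict threshold language of a co-Büchi automaton. So $L$ and its complement are in $\mathbb L^{>0}(\mathsf{PBA})$. This gives (1.), and Theorem 7 gives (2.). For (3.), apply Theorem 7 to the complement, and exchange the accepting and rejecting states of the resulting PWA. ∎

**Corollary 2 (Conjecture of [LP20]).** *For $0<\lambda<1$, $\ \mathbb L^{>0}(\mathsf{PWA})=\mathbb L^{>\lambda}(\mathsf{PWA})\cap\mathbb L^{>0}(\mathsf{PBA})$.*

*Proof.* The inclusion $\subseteq$ is [LP20, Thm. 10]. The other inclusion follows from (F2) and Theorem 7. ∎

Finally, both inclusions whose strictness is left open at the end of [LP20, Sect. 5] are strict.

**Proposition 2.** *For $0<\lambda<1$, $\ \mathbb L^{=1}(\mathsf{PWA})\subsetneq\mathbb L^{\ge\lambda}(\mathsf{PWA})\subsetneq\mathbb L^{\ge\lambda}(\mathsf{PBA})$.*

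The proof is in Appendix B.

## 6 Conclusion

Non-regularity of a PBA requires more than high ambiguity. It requires an accepting leak under positive semantics, a rejecting leak under almost-sure semantics, and a sure IDA pattern under threshold semantics. For arbitrary PBA, finite index and Borel complexity determine which threshold languages can also be accepted under the extremal semantics.

Our optimality statement for thresholds is weaker than the other two in that it uses observers that read the run, and it allows irrational thresholds. We do not know an exact criterion for blind observers or for rational thresholds only.

## A Proofs for Section 3

### A.1 Proof of Proposition 1(3)

Restrictions of a doubly substochastic system are doubly substochastic, so it suffices to show that such a system is leaktight. Suppose that (1) holds, and consider all vectors on $Q$ only. On $S\times S$, the matrix $P$ has row sums 1 and column sums at most 1, so it is doubly stochastic. The uniform distribution $\nu$ on $S$ therefore satisfies $\nu M_{u_n}\to\nu$.

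Call a vector *even* if it is the uniform distribution on some $|S|$ states. A doubly substochastic matrix never increases the Euclidean norm. It maps an even vector to one with entries at most $1/|S|$ and sum at most 1. That vector is either even or has strictly smaller norm. There are finitely many letters and even vectors, so the loss of norm in the second case is bounded away from 0.

Hence $\nu M_{u_n}$ is even for large $n$, and by convergence it then equals $\nu$. This contradicts $M_{u_n}(r,S)<1$. ∎

### A.2 Proof of Theorem 3

(1.) A sure IDA pattern in a product projects to one in $\mathcal T$. Indeed, different paths have different projections, and a dying run of $\mathcal T$ lifts to a dying run of the product. So the condition is sufficient by Theorem 2.

Conversely, let $p,q,v$ be a sure IDA pattern. Let $x$ and $y$ be the probabilities of its loop at $p$ and of its path from $p$ to $q$. Then $0<x<1$ and $y>0$. Take $\Gamma=\Sigma\times\{0,1\}$. The observer checks that the input projects to $v^\omega$ and follows the run through each copy of $v$:

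- If the run takes the loop, the observer remains in its first phase.
- If the run takes the other path and the first letter of this copy carries the bit 1, the observer enters a second phase, in which it no longer restricts the run.
- In all other cases the update is undefined.

Start in $p$, and let the states of the second phase be accepting. The word whose copies of $v$ carry the bits $\beta_0,\beta_1,\dots$ is accepted with probability $\sum_i\beta_ix^iy$. These sums take uncountably many values, and distinct values give distinct threshold languages. As in Rabin's argument [Rab63], some of these languages are not regular.

(2. and 3.) Let $\mathcal B$ be a blind product and $K$ any set of its states. Suppose that $\mathcal B|_K$ has a leak $(u_n)$ from a state $(r,o)$. For large $n$, the word $u_n$ leads from $(r,o)$ back to $(r,o)$. The observer is blind, so all surviving runs from states $(p,o)$ pass through the same sequence of observer states and return to $o$.

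We can therefore insert extra letters of $\mathcal T^\circ$ into $\pi(u_n)$ to obtain a word $u_n'$ with the following effect. On the states $p$ with $(p,o)\in K$ it acts as $u_n$ acts on $(p,o)$, and it sends all other states to $\bot$. The supports of the $u_n'$ and of their limit matrix are idempotent, and the two recurrent states of the leak remain recurrent. So $(u_n')$ is a leak of $\mathcal T^\circ$. Thus, if $\mathcal T^\circ$ is leaktight, then $\mathcal B$ has neither kind of leak, and Theorem 1 gives regularity under both semantics.

Conversely, let $(u_n)_{n\ge1}$ be a leak of $\mathcal T^\circ$, with $S$ and $r$ as in (1). After passing to a subsequence, all $u_n$ have the same support $e$, which contains $S\times S$, and $M_{u_n}(x,S)\ge1-2^{-n}$ for all $x\in S$. Add a letter $\#$ that fixes the states of $S$ and kills all others. The resulting system is a blind product of $\mathcal T$. Let $U$ be the regular set of $\#$-free words with support $e$, and put $R=(U\#)^\omega$.

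Start in $r$. On $u_1\#u_2\#\cdots$ the run survives with positive probability. An ultimately periodic word of $R$ contains only finitely many different blocks. On such a word, from each state of $S$ the run dies within two blocks with probability bounded away from 0, since it can move to $r$ and then leave $S$. Make all states accepting. Then the positive language meets $R$ in a nonempty set without an ultimately periodic word, so it is not regular.

If no run of $\mathcal T$ dies, use instead a blind observer that kills no run and remembers the last letter. Let a state be accepting if that letter would have killed it in the preceding construction. On $u_1\#u_2\#\cdots$, with positive probability no accepting state is visited. On an ultimately periodic word of $R$, consider the run just after a letter $\#$. Either it is outside $S$, and hence in an accepting state, or it visits an accepting state within two blocks with probability bounded away from 0. Such words are therefore accepted almost surely. So the words of $R$ outside the almost-sure language form a nonempty set without an ultimately periodic word, and that language is not regular. ∎

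## B Proof of Proposition 2

The first strict inclusion is obtained by complementing $\mathbb L^{>0}(\mathsf{PWA})\subsetneq\mathbb L^{>1-\lambda}(\mathsf{PWA})$ from [LP20, Thm. 10]. For the second, it suffices by complementation to find a strict threshold language of a probabilistic co-Büchi automaton that is not a strict threshold language of any PWA. The threshold can then be moved to any value in $(0,1)$ by giving initial probability to an accepting or rejecting sink.

We only consider inputs $a^mb^nz$ with $m,n\ge1$ and $z\in\{c,d\}^\omega$. The co-Büchi automaton chooses one of two procedures with equal probability.

- The first tosses a fair coin on each $b$ and accepts if some toss shows heads.
- The second tosses two fair coins on each $a$. It accepts if all tosses show heads. If all first coins show heads but some second coin does not, it accepts exactly when $z$ has finitely many $c$. Otherwise it rejects.

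The acceptance probability is $\frac12(1-2^{-n}+4^{-m})$ if $z$ has infinitely many $c$, and $\frac12(1-2^{-n}+2^{-m})$ otherwise. With threshold $\frac12$, the word is accepted if and only if $n>2m$ in the first case, and $n>m$ in the second.

Suppose that a PWA $\mathcal B$ with $N$ states, counting $\bot$, accepts the same words with a strict threshold $\theta$. By (F2) and Baire's theorem, the continuity points of $z\mapsto h_z$ form a comeagre subset of $\{c,d\}^\omega$. Choose such a point $z$ with infinitely many $c$. Fix $m\ge N$ and put $\psi(n)=\mathcal B(a^mb^nz)-\theta$.

For $m<n\le2m$ we have $\psi(n)\le0$. We also have $\psi(n)\ge0$ by continuity, because $z$ is a limit of words with finitely many $c$. So $\psi$ vanishes at $m\ge N$ consecutive arguments. By the Cayley–Hamilton theorem, $\psi(n)=\mu_{a^m}M_b^n(h_z-\theta\mathbf 1)$ satisfies a monic linear recurrence of order $N$. Hence $\psi(2m+1)=0$, although $a^mb^{2m+1}z$ is accepted. This is a contradiction. ∎
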